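\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}
\title{\textsc{Least Squares Estimation of a Convex Regression Function in Growing Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many observations the convex least squares estimator needs as a function of the dimension $d$. For every log-concave design and every convex regression function, the estimator is inconsistent in empirical squared error unless $\tau=\sqrt d\,n^{-2/d}$ tends to zero, so that $n$ must exceed $d^{d/4}$. It interpolates the data when $\tau\to\infty$. For log-concave designs with independent coordinates, such as the Gaussian and the uniform law on the cube, $\tau\to0$ is also sufficient. When $n\le e^{d^2}$, the best risk and the worst risk over Lipschitz functions then have orders $\min(1,\tau^2)$ and $\min(1,\tau)$, with constants free of $n$ and $d$. The condition $d\,n^{-2/d}\to0$ is sufficient for all log-concave designs, and is necessary for the ball. For spherically symmetric designs we find the limit of the fitted values and the exact limiting risk at the transition.
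\end{abstract}

\section{Introduction}
Let $X$ be a random vector in $\R^d$ and suppose that
\begin{equation}\label{model}
Y=\phi(X)+\epsilon ,
\end{equation}
where $\phi$ is convex and the error $\epsilon$ is independent of $X$, with mean zero and variance $\sigma^2$. Given $n$ independent copies of $(X,Y)$, the least squares estimator $\hat\phi_n$ minimizes $\sum_i(Y_i-f(X_i))^2$ over all convex $f$. We measure its accuracy by
\[
R_n(\phi)=\E\,\frac1n\sum_{i=1}^n\big(\hat\phi_n(X_i)-\phi(X_i)\big)^2 .
\]
The raw responses have risk $\sigma^2$. We ask how large $n$ must be, in terms of $d$, for $R_n(\phi)$ to be small, and what the estimator looks like when $n$ is not that large.

The univariate estimator is due to \citet{hil}. Its consistency was proved by \citet{hp} and its limit law by \citet{gjw}. For several variables, \citet{kuo} gave a quadratic programming formulation, and \citet{ss} and \citet{lg} proved consistency for each fixed $d$.

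Later work has concerned rates in fixed dimension. For $d\ge5$, \citet{hw} bounded the risk of the bounded least squares estimator on a polytope by a multiple of $n^{-2/d}$. \citet{kggs} proved that this exponent is sharp, and obtained rates for the unrestricted estimator on grids. \citet{wang} removed the logarithmic factors from the lower bound, and \citet{cz} studied the risk at fixed strongly convex functions. \citet{kdr} treated smooth domains. The constants in these results depend on $d$, and the matching bounds hold as $n\to\infty$ with $d$ fixed. They do not identify the sample size at which the estimator starts to work.

Two heuristics suggest that exponentially many observations suffice. The quantity $n^{-2/d}$ is small once $n\ge C^d$ with $C$ large. Moreover, exponentially many Gaussian points, or uniform points in the cube, have a convex hull that carries almost all the mass \citep{dfm,piv}. Both heuristics fail. The relevant parameter is
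\[
\tau=\sqrt d\;n^{-2/d},\qquad\text{and}\qquad \tau\le\eta\iff n\ge(d/\eta^2)^{d/4}.
\]
We prove the following.
\begin{enumerate}[(a)]
\item For every log-concave design, $\tau\to0$ is necessary for consistency, even if $\phi=0$, and $d\,n^{-2/d}\to0$ is sufficient. The critical sample size thus lies between $d^{d/4}$ and $d^{d/2}$, up to factors $C^d$. Designs with independent coordinates attain the first value and the ball attains the second.
\item For independent coordinates we find the order of the smallest risk, and of the largest risk over Lipschitz functions, jointly in $n$ and $d$.
\item For spherically symmetric designs we identify the estimator at the transition. At $\phi=0$, each fitted value is asymptotically the response clipped to an interval $[g(Z),g(Z+\Delta)]$. Here $Z$ is the standardized norm of the covariate, $\Delta$ is explicit, and $g$ solves a convex problem in one variable.
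\end{enumerate}
The mechanism is simple. A design point has no neighbor within squared distance about $d\,n^{-2/d}$. Adding $\alpha(|x|^2-d)$ to the fit therefore allows each fitted value to move freely by about $\alpha d\,n^{-2/d}$, while the added function has standard deviation only about $\alpha\sqrt d$. The ratio is $\tau$. The difficulty is specific to least squares: under Gaussian design, polynomial regression estimates any Lipschitz function to fixed accuracy from polynomially many observations \citep[see][]{bk}.

The proofs use several earlier ideas. Perturbing a strongly convex function, and testing the estimator at a piecewise affine approximation of it, are devices of \citet{kggs}, developed further by \citet{wang} and \citet{cz}. The reduction to convex level sets and their approximation by polytopes follow \citet{dks} and \citet{kdr}. We also use the slicing and thin-shell theorems of \citet{kl1,kl2}. The sharp upper bounds come from Lemma \ref{dual}, which transfers a martingale transport from the population to the sample. It combines the convex order of \citet{str} with an argument in the spirit of the soft covering lemma of \citet{wyn}.

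Our lower bounds concern the fitted values. At a new covariate we prove only the positive statements. The exact limit is obtained for spherically symmetric designs; we do not have it for the cube.

Section \ref{s2} constructs elements of the cone of convex vectors and of its polar, and collects finite sample inequalities. Section \ref{s3} gives the assumptions and the main theorems, and reduces the theorems to six lemmas, which are proved in Section \ref{s4}. The Appendix lists the facts from convex geometry that we use.

\section{Characterization and finite sample properties}\label{s2}
For $y,z\in\R^n$ write $\ip yz=n^{-1}\sum_iy_iz_i$. The associated norm and distance are $\|\cdot\|_n$ and $\dist_n$. A function is identified with its vector of values at the observations. Coordinates in $\R^d$ carry upper indices, and $x^\pm$ are the positive and negative parts of a number $x$. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless we say otherwise.

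Let
\[
\K=\{(f(X_1),\dots,f(X_n)):f:\R^d\to\R\text{ convex}\},\qquad
\K^\circ=\{r:\ip rz\le0\ \text{ for all } z\in\K\}.
\]
The cone $\K$ is closed, and the vector of fitted values is the projection $\Pi Y$ of the responses on $\K$ \citep[Section 2]{ss}. As in that paper, $\hat\phi_n$ is the largest convex function with these values, so it is $+\infty$ outside the convex hull of the design. By Moreau's decomposition,
\begin{equation}\label{moreau}
y-\Pi y\in\K^\circ,\qquad \|\Pi y\|_n=\dist_n(y,\K^\circ),\qquad \ip yz\le\|\Pi y\|_n\|z\|_n\quad(z\in\K).
\end{equation}
In particular $y\mapsto\|\Pi y\|_n$ is sublinear. Since $R_n(0)=\E\|\Pi\epsilon\|_n^2$, elements of $\K$ give lower bounds on $R_n(0)$ and elements of $\K^\circ$ give upper bounds.

\subsection{Primal and dual constructions}
For a differentiable convex $f$ put $D_f(x,y)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle$.

\begin{lemma}[Primal construction]\label{primal}
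Let $u>0$, and let $I_i$ be the indicator that $D_f(X_i,X_j)\ge u$ for all $j\ne i$. For any $\chi_1,\dots,\chi_n\in[0,1]$, the vector $(f(X_i)+uI_i\chi_i)_{i\le n}$ belongs to $\K$.
\end{lemma}
\begin{proof}
Let $\ell_i$ be the tangent plane of $f$ at $X_i$, raised by $uI_i\chi_i$. For $i\neq j$ we have $\ell_i(X_j)\le f(X_j)\le\ell_j(X_j)$. Hence $\max_i\ell_i$ takes the required values.
\end{proof}

In the next lemma each covariate carries a mark, which will include its error. We write $w$ for a marked point and $x$ for its location.

\begin{lemma}[Dual construction]\label{dual}
Let $W_1,\dots,W_n$, $n\ge2$, be independent marked points with law $\mu$. Let $A(w)$ and $k(w,w')$ be nonnegative and put $B(w')=\int A(w)k(w,w')\,\mu(dw)$. Let $M\ge1$ and $0<\delta\le1$. Suppose that $A\le M$ and $B\le M$, and that for every $w$ with $A(w)>0$:
\begin{enumerate}[(a)]
\item $k(w,\cdot)$ is a probability density with respect to $\mu$, bounded by $(n-1)\delta$;
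\item under this density the location $X'$ has mean $x$ and a nonsingular covariance matrix $\Sigma(w)$, and $1+|\Sigma(w)^{-1/2}(X'-x)|^2\le M^2$ almost surely.
\end{enumerate}
Then $\E\,\dist_n(A-B,\K^\circ)^2\le CM^5\sqrt\delta$.
\end{lemma}
\begin{proof}
Put $m=n-1$, $A_i=A(W_i)$, $B_i=B(W_i)$ and $k_{ij}=k(W_i,W_j)$. If $A_i>0$, define
\[
v_{ij}=\big(1,\Sigma(W_i)^{-1/2}(X_j-X_i)\big),\qquad G_i=\frac1m\sum_{j\ne i}k_{ij}v_{ij}v_{ij}^\top,\qquad \eta_i=\min\{1,2M\|G_i-I\|\},
\]
where the norm is the Hilbert--Schmidt norm. If $A_i=0$, put $\eta_i=0$. Given $W_i$, the matrix $G_i$ is an average of $m$ independent matrices with mean $I$ and second moment at most $m\delta M^4$. Hence $\E\eta_i^2\le4M^6\delta$.

Let $\mathbf e=(1,0,\dots,0)$. If $A_i>0$ and $\eta_i<1$, take the local linear regression weights
\[
\lambda_{ij}=\frac{k_{ij}}m\langle v_{ij},G_i^{-1}\mathbf e\rangle\qquad(j\ne i).
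\]
Set all other $\lambda_{ij}$ to zero. When $\eta_i<1$ we have $\|G_i^{-1}-I\|\le2\|G_i-I\|$. So, whenever $A_i>0$ and $j\ne i$,
\begin{equation}\label{weights}
|\lambda_{ij}-k_{ij}/m|\le\eta_ik_{ij}/m,
\end{equation}
and the weights are nonnegative. If $A_i>0$ and $\eta_i<1$, then $\sum_j\lambda_{ij}v_{ij}=\mathbf e$. This says that $X_i$ is the convex combination $\sum_j\lambda_{ij}X_j$. By Jensen's inequality the vector
\[
r_j=A_j\ind\{\eta_j<1\}-\sum_iA_i\lambda_{ij}
\]
belongs to $\K^\circ$.

Let $S_j=m^{-1}\sum_{i\ne j}A_ik_{ij}$ and $T_j=m^{-1}\sum_{i\neq j}A_i\eta_ik_{ij}$. By (\ref{weights}),
\[
|A_j-B_j-r_j|\le M\ind\{\eta_j=1\}+|S_j-B_j|+T_j .
\]
The first term has second moment at most $M^2\E\eta_j\le2M^5\sqrt\delta$. Given $W_j$, the variable $S_j$ has mean $B_j$ and variance at most $M\delta B_j\le M^2\delta$. Since $T_j\le S_j\le M+|S_j-B_j|$, we have $T_j\le\min(T_j,M)+|S_j-B_j|$, and so $\E T_j^2\le2M\,\E T_j+2M^2\delta$. Finally, when $A_i>0$ the sum $m^{-1}\sum_{j\ne i}k_{ij}$ has conditional second moment at most $2$. By exchangeability and the Cauchy--Schwarz inequality,
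\[
\E T_j=\E\Big(A_i\eta_i\,\frac1m\sum_{j\ne i}k_{ij}\Big)\le M(2\,\E\eta_i^2)^{1/2}\le3M^4\sqrt\delta. \qedhere
\]
\end{proof}

\subsection{Finite sample properties}
Let $v(\phi)^2=\inf_\ell\E(\phi(X)-\ell(X))^2$, the infimum being over affine functions. Note that $v(\phi)^2\le\Var\phi(X)$. The next lemma shows that $R_n(0)$ governs consistency at every $\phi$.

\begin{lemma}\label{basic}
For any design distribution and any convex $\phi$:
\begin{enumerate}[(i)]
\item $R_n(0)\le R_n(\phi)\le\min\{\sigma^2,\ R_n(0)+2v(\phi)R_n(0)^{1/2}\}$;
\item $\E\|Y-\hat\phi_n\|_n^2\le\sigma^2-R_n(0)$, and $R_n(0)$ is nonincreasing in $n$;
\item $\|\Pi y-z\|_n\le\|y-z-r\|_n+|\ip rz|^{1/2}$ for all $y\in\R^n$, $z\in\K$ and $r\in\K^\circ$;
\item if $X_0$ is an independent copy of $X$ and $\eta>0$, then
\[
\min\{\Prob(\epsilon>\eta),\Prob(\epsilon<-\eta)\}\;\Prob\big(|\hat\phi_n(X_0)-\phi(X_0)|>\eta\big)\le R_{n+1}(\phi)/\eta^2 .
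\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $h=\hat\phi_n-\phi$. Since $\epsilon-h\in\K^\circ$, (\ref{moreau}) gives $\|h\|_n\ge\|\Pi\epsilon\|_n$. The projection inequality $\|h\|_n^2\le\ip\epsilon h$ gives the bound $\sigma^2$. Since $\epsilon-\Pi\epsilon\in\K^\circ$, it also gives
\[
\|h\|_n^2\le\ip{\Pi\epsilon}h-\ip{\epsilon-\Pi\epsilon}\phi\le\tfrac12\|\Pi\epsilon\|_n^2+\tfrac12\|h\|_n^2+\|\Pi\epsilon\|_n\|\phi\|_n-\ip\epsilon\phi .
\]
Subtracting an affine function from $\phi$ does not change $h$. Now take expectations.

(ii) As $\phi+\K\subset\K$, we have $\|Y-\hat\phi_n\|_n^2\le\dist_n(\epsilon,\K)^2=\|\epsilon\|_n^2-\|\Pi\epsilon\|_n^2$. The minimal mean squared residual of $n+1$ observations is at least the average of those of its subsamples of size $n$. So $\sigma^2-R_n(0)$ is nondecreasing.

(iii) Let $f=\Pi(z+r)$. The projection inequality gives $\|f-z\|_n^2\le\ip r{f-z}\le-\ip rz$, and $\Pi$ is a contraction.

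(iv) Add an observation $(X_0,Y_0)$. Let $f_0$ be the fitted value at $X_0$ from all $n+1$ observations, and let $h_0=\hat\phi_n(X_0)$. Suppose that $h_0<\infty$. If $Y_0$ were equal to $h_0$, then $f_0$ would be $h_0$. Projections are firmly nonexpansive, so $(f_0-h_0)^2\le(f_0-h_0)(Y_0-h_0)$. Thus $f_0$ lies between $h_0$ and $Y_0$. If $h_0=\infty$, the old fitted values have convex extensions with arbitrarily large values at $X_0$, and the same argument gives $f_0\ge Y_0$. Hence $|f_0-\phi(X_0)|>\eta$ whenever $h_0-\phi(X_0)$ and $\epsilon_0$ both exceed $\eta$, or are both below $-\eta$. These two variables are independent, and Markov's inequality completes the proof.
\end{proof}

\section{Consistency and risk of the least squares estimator}\label{s3}
The fitted values are unchanged by an invertible affine transformation of the covariates, so all results extend to affine images of the designs below. In asymptotic statements $n$, $d$, the design and $\phi$ may all vary, and the law of the error is fixed. We always assume:
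\begin{enumerate}
\item[(A1)] $d\ge2$, and the observations are i.i.d.\ from (\ref{model}), with $\epsilon$ independent of $X$, $\E\epsilon=0$ and $0<\E\epsilon^2=\sigma^2<\infty$.
\end{enumerate}

\subsection{Log-concave design}
\begin{enumerate}
\item[(A2)] $X$ has a log-concave density $\rho$. We denote its law by $P$.
\item[(A3)] The coordinates of $X$ are independent, with log-concave densities $\rho_1,\dots,\rho_d$.
\end{enumerate}
Condition (A2) includes the uniform law on any convex body. Condition (A3) implies (A2), and includes the Gaussian law and the uniform law on the cube. We call $X$ isotropic if it has mean zero and identity covariance.

\subsection{Spherically symmetric design}
Here $d\to\infty$ and $n=n_d$. Let $a_d=\E|X|$ and $b_d=\sd|X|$.
\begin{enumerate}
\item[(A4)] $X$ has a spherically symmetric density, $a_d/b_d\to\infty$ and $\log(a_d/b_d)=o(d)$. The variable $\bar Z=(|X|-a_d)/b_d$ converges in distribution to a variable $Z$ with $\E Z^2=1$. The law of $Z$ has no atoms, and its support is the closure of $(-\infty,\beta)$ for some $\beta\le\infty$. Moreover,
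\[
\frac{a_d}{2b_d}\,n^{-2/d}\longrightarrow\Delta\in(0,\infty).
\]
\item[(A5)] $\phi(X)=\Phi(\bar Z)+\psi_d(X)$. Here $\Phi$ is a fixed member of the class $\mathcal G$ of convex, nondecreasing, Lipschitz functions on $\R$. The function $\psi_d$ is convex, $\Var\psi_d(X)$ is bounded, and $\Var\E(\psi_d(X)\mid\bar Z)\to0$.
\end{enumerate}
For the standard Gaussian design $Z$ is standard normal and $\Delta=\lim\tau/\sqrt2$. For the uniform law on a ball, $1-Z$ is standard exponential and $\Delta=\lim d\,n^{-2/d}/2$. In the Gaussian case $\psi_d$ may be any convex function, of bounded variance, of $k=o(d)$ linear combinations of the covariates. Indeed, the maximal correlation between these and $|X|$ is $\sqrt{k/d}$ \citep{dksh}.

We couple $\bar Z$ and $Z$ through their quantiles. Then $Z$ is a function of $|X|$, $\bar Z\to Z$ in $L^2$, and the convergence is uniform when $Z$ is restricted to a compact subset of $(-\infty,\beta)$. Let $\mathcal H$ be the Hilbert space of square integrable functions of $(Z,\epsilon)$, and define the convex cone
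\[
\C_\Delta=\text{the closure in $\mathcal H$ of }\ \{w:\ g(Z)\le w\le g(Z+\Delta)\text{ a.s.\ for some }g\in\mathcal G\}.
\]
For a given $g$, the best approximation to $y\in\mathcal H$ is $y$ clipped to $[g(Z),g(Z+\Delta)]$. So the projection of $y$ on $\C_\Delta$ is the limit of these clipped variables along any sequence that minimizes $\E\dist(y,[g(Z),g(Z+\Delta)])^2$ over $\mathcal G$. For $y=\epsilon$, the squared norm of the projection is
\[
\varrho(\Delta)=\sigma^2-\inf_{g\in\mathcal G}\E\dist\big(\epsilon,[g(Z),g(Z+\Delta)]\big)^2 .
\]

\subsection{Main results}
The first theorem applies to all log-concave designs.

\begin{thm}\label{t1}
Under (A1) and (A2), for all $n$, $d$ and $T>0$,
\begin{equation}\label{general}
c\,(\E|\epsilon|)^2\min(1,\tau^2)\le R_n(0)\le CT^2d\,n^{-2/(d+5)}+2\,\E(\epsilon^2\ind\{|\epsilon|>T\}).
\end{equation}
Along any sequence of such models:
\begin{enumerate}[(i)]
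\item If $R_n(\phi)\to0$, then $\tau\to0$.
\item If $\tau\to\infty$, then $R_n(\phi)\to\sigma^2$ and $\E\|Y-\hat\phi_n\|_n^2\to0$.
\item If $d\,n^{-2/d}\to0$ and $v(\phi)$ is bounded, then $R_n(\phi)\to0$, and $\hat\phi_n(X_0)-\phi(X_0)\to0$ in probability at an independent copy $X_0$ of $X$.
\item If $X$ is uniform on a ball and $R_n(\phi)\to0$, then $d\,n^{-2/d}\to0$.
\end{enumerate}
\end{thm}

With independent coordinates the lower bound is the right one.

\begin{thm}\label{t2}
Assume (A1) and (A3).
\begin{enumerate}[(i)]
\item If $v(\phi)$ is bounded, then $R_n(\phi)\to0$ if and only if $\tau\to0$. In that case $\hat\phi_n(X_0)-\phi(X_0)\to0$ in probability.
\item Suppose that $\E\epsilon^4\le\kappa\sigma^4$ and that $X$ is isotropic. Let $\mathcal F_L$ be the class of $L$-Lipschitz convex functions. For all $d$, all $n\le e^{d^2}$ and all $L\ge0$,
\[
\inf_{\phi\ \mathrm{convex}}R_n(\phi)\asymp\sigma^2\min(1,\tau^2),\qquad
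\sup_{\phi\in\mathcal F_L}R_n(\phi)\asymp\min(\sigma^2,\ \sigma^2\tau^2+\sigma L\tau),
\]
where $\asymp$ denotes equality up to factors that depend only on $\kappa$.
\end{enumerate}
\end{thm}

The range $n\le e^{d^2}$ extends far beyond the transition, down to $\tau=\sqrt d\,e^{-2d}$. Lemma \ref{lprod} gives an upper bound for every $n$. The third theorem describes the transition itself.

\begin{thm}\label{t3}
Assume (A1), (A4) and (A5), and let $w_\Delta$ be the projection of $\Phi(Z)+\epsilon$ on $\C_\Delta$.
\begin{enumerate}[(i)]
\item We have
\[
\E\,\frac1n\sum_{i=1}^n\big(\hat\phi_n(X_i)-\psi_d(X_i)-w_\Delta(Z_i,\epsilon_i)\big)^2\to0 .
\]
Consequently $R_n(\phi)\to\E(w_\Delta-\Phi(Z))^2$. If $\Phi=0$, this limit is $\varrho(\Delta)$.
\item $0<\varrho(\Delta)<\sigma^2$. If $Z$ is standard normal, then $\varrho(\Delta)\sim(\Delta\,\E\epsilon^+)^2$ as $\Delta\downarrow0$.
\end{enumerate}
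\end{thm}

For Gaussian design and Gaussian errors, with $\Phi=0$, the limiting risk is thus asymptotic to $\sigma^2\tau^2/(4\pi)$ for small $\tau$.

\subsection{Proof of the main results}
We proceed in steps. The lemmas are proved in Section \ref{s4}.

\medskip\noindent{\bf Step I:} The primal construction, applied to $|x|^2$, gives the lower bound.

\begin{lemma}\label{llow}
Under (A1) and (A2), for every measurable $\chi:\R\to[0,1]$,
\[
R_n(0)^{1/2}\ge\frac{(1-2^{-d})\,\E(\epsilon\chi(\epsilon))}{C/\tau+\sd\chi(\epsilon)+2^{-d/2}} .
\]
\end{lemma}

The choice $\chi(\epsilon)=\ind\{\epsilon>0\}$ gives the first inequality in (\ref{general}). With Lemma \ref{basic}(i), this proves Theorem \ref{t1}(i). If $\tau\to\infty$, then $d\to\infty$. Let $\epsilon_T$ be $\epsilon$ clipped to $[-T,T]$ and take $\chi(\epsilon)=(\epsilon_T+T)/(2T)$. We obtain $\liminf R_n(0)^{1/2}\ge\E(\epsilon\epsilon_T)/\sd\epsilon_T$, and this ratio tends to $\sigma$ as $T\to\infty$. Theorem \ref{t1}(ii) now follows from Lemma \ref{basic}(i) and (ii).

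\medskip\noindent{\bf Step II:} We next bound $R_n(0)$ from above.

\begin{lemma}\label{lgen}
Under (A1) and (A2), if $|\epsilon|\le1$ then $R_n(0)\le Cd\,n^{-2/(d+5)}$.
\end{lemma}

\begin{lemma}\label{lprod}
Under (A1) and (A3), if $\E\epsilon^4\le\kappa\sigma^4$ then $R_n(0)\le C_\kappa\sigma^2d\,n^{-4/(d+40)}$ for all $n$ and $d$.
\end{lemma}

For general errors let $\xi$ be the centered version of $\epsilon\ind\{|\epsilon|\le T\}$. Then $|\xi|\le2T$ and, by sublinearity,
\begin{equation}\label{trunc}
R_n(0)\le2\,\E\|\Pi\xi\|_n^2+2\,\E(\epsilon^2\ind\{|\epsilon|>T\}).
\end{equation}
With Lemma \ref{lgen} this completes the proof of (\ref{general}). Observe that
\[
d\,n^{-2/(d+5)}=(d\,n^{-2/d})^{\frac d{d+5}}\,d^{\frac5{d+5}},\qquad
d\,n^{-4/(d+40)}=(\tau^2)^{\frac d{d+40}}\,d^{\frac{40}{d+40}},
\]
and that the last factor in each product is bounded. Apply Lemma \ref{lgen} or Lemma \ref{lprod} to $\xi$, and then let $T\to\infty$ in (\ref{trunc}). This shows that $R_n(0)\to0$ if $d\,n^{-2/d}\to0$, and also if (A3) holds and $\tau\to0$. Lemma \ref{basic} then yields Theorem \ref{t1}(iii) and, together with Step I, Theorem \ref{t2}(i).

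\medskip\noindent{\bf Step III:} If $n\le e^{d^2}$, then
\begin{equation}\label{range}
d\,n^{-4/(d+40)}=\tau^2n^{160/(d(d+40))}\le C\tau^2 .
\end{equation}
Also $\E|\epsilon|\ge\sigma/\sqrt\kappa$ by H\"older's inequality. So Step I, Lemma \ref{lprod} and Lemma \ref{basic}(i) give the first assertion of Theorem \ref{t2}(ii). By the Poincar\'e inequality (\ref{poincare}), $v(\phi)\le CL$ on $\mathcal F_L$. Lemma \ref{basic}(i) therefore gives the upper bound in the second assertion. For the lower bound we may take $\sigma=1$. If $\tau\ge1$ or $\tau\geq L$, the function $\phi=0$ suffices. Otherwise we replace $L$ by $\min(L,1/\tau)$ and use the next lemma.

\begin{lemma}\label{lworst}
In the setting of Theorem \ref{t2}(ii), let $\sigma=1$ and $\tau\le L\le1/\tau$. Then there is $\phi\in\mathcal F_L$ with $R_n(\phi)\ge c_\kappa L\tau$.
\end{lemma}

\noindent{\bf Step IV:} For spherically symmetric designs, both $\K$ and its polar have limits. We identify $w\in\mathcal H$ with the vector $(w(Z_i,\epsilon_i))_{i\le n}$.

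\begin{lemma}\label{lcone}
Under (A1) and (A4), $\E\dist_n(w,\K)^2\to0$ for every $w\in\C_\Delta$.
\end{lemma}

\begin{lemma}\label{lpolar}
Under (A1) and (A4), $\E\dist_n(r,\K^\circ)^2\to0$ for every $r$ in the polar cone $\C_\Delta^\circ$.
\end{lemma}

We may assume that $\E\psi_d(X)=0$. Let $r_\Delta=\Phi(Z)+\epsilon-w_\Delta$, so that $r_\Delta\in\C_\Delta^\circ$ and $\E(r_\Delta w_\Delta)=0$. Let $z\in\K$ and $r\in\K^\circ$ be the points nearest to $w_\Delta$ and $r_\Delta$. Then $z+\psi_d\in\K$, and the two lemmas give
\[
\E\|Y-(z+\psi_d)-r\|_n^2\to0 .
\]
The product $\ip r{z+\psi_d}$ is nonpositive, and by (A5) its expectation is
\[
\E(r_\Delta w_\Delta)+\E\big(r_\Delta\,\E(\psi_d(X)\mid\bar Z)\big)+o(1)=o(1).
\]
Lemma \ref{basic}(iii) now proves Theorem \ref{t3}(i).

\medskip\noindent{\bf Step V:} We prove Theorem \ref{t3}(ii). The variable $w=Z+\Delta(\ind\{\epsilon>0\}-\Prob(\epsilon>0))$ belongs to $\C_\Delta$. Hence
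\begin{equation}\label{rholow}
\varrho(\Delta)\ge\frac{(\E\epsilon w)^2}{\E w^2}\ge\frac{(\Delta\,\E\epsilon^+)^2}{1+\Delta^2/4}>0 .
\end{equation}
Let $A$ and $B$ be the indicators of $\{\epsilon>0,\,Z\le-\Delta\}$ and $\{\epsilon<0,\,Z\ge0\}$, each normalized to have mean one. If $g(Z)\le w\le g(Z+\Delta)$, then $\E Aw\le g(0)\le\E Bw$. So $A-B\in\C_\Delta^\circ$. Since $\E(A-B)\epsilon>0$, we have $\epsilon\notin\C_\Delta$, that is, $\varrho(\Delta)<\sigma^2$.

Now let $Z$ be standard normal and put $q(z)=e^{\Delta z-\Delta^2/2}$. Suppose that $\zeta(Z,\epsilon)$ satisfies $\E(\zeta\mid Z)=0$ and is bounded by a multiple of $(1+|Z|)(1+|\epsilon|)$. The change of variable $z\mapsto z+\Delta$ gives
\[
\E\,\zeta^+g(Z+\Delta)=\E\,\zeta^-g(Z+\Delta)=\E\,q(Z)\zeta^-(Z-\Delta,\epsilon)\,g(Z)\qquad(g\in\mathcal G).
\]
Therefore $r[\zeta]=\zeta^+(Z,\epsilon)-q(Z)\zeta^-(Z-\Delta,\epsilon)$ belongs to $\C_\Delta^\circ$. Take $\zeta=(\epsilon^--\E\epsilon^-)Z$. As $\Delta\downarrow0$ we have, in $\mathcal H$,
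\[
\epsilon-r[\epsilon]=\epsilon^-(q(Z)-1)=\Delta\epsilon^-Z+o(\Delta),\qquad r[\zeta]\to\zeta .
\]
Thus $\epsilon-r[\epsilon]-\Delta\,r[\zeta]=\Delta(\E\epsilon^-)Z+o(\Delta)$. Since $\varrho(\Delta)^{1/2}$ is the distance from $\epsilon$ to $\C_\Delta^\circ$, and $\E\epsilon^-=\E\epsilon^+$, this matches (\ref{rholow}).

\medskip\noindent{\bf Step VI:} It remains to prove Theorem \ref{t1}(iv). Suppose that $d\,n^{-2/d}\ge2\Delta>0$ along a subsequence. If $d$ is bounded along a further subsequence, then $\tau$ is bounded below there, and Step I applies. Otherwise $d\to\infty$. Put $n'=\lceil(d/(2\Delta))^{d/2}\rceil\ge n$. By Lemma \ref{basic} and Theorem \ref{t3},
\[
R_n(\phi)\ge R_n(0)\ge R_{n'}(0)\to\varrho(\Delta)>0 . \tag*{$\square$}
\]

\section{Proofs of the lemmas}\label{s4}

\subsection{Proof of Lemma \ref{llow}}
We may take $X$ isotropic. Apply Lemma \ref{primal} with $f(x)=|x|^2-d$, for which $D_f(x,y)=|x-y|^2$, and with $u=c_0d\,n^{-2/d}=c_0\sqrt d\,\tau$. A ball of radius $\sqrt u$ has volume at most $(2\pi eu/d)^{d/2}$. By (\ref{KL}), a small universal $c_0$ therefore gives
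\[
\Prob(I_i=0)\le nC^d(2\pi eu/d)^{d/2}\le2^{-d}.
\]
The vector $z_i=f(X_i)+u\,(I_i\chi(\epsilon_i)-\E\chi(\epsilon))$ belongs to $\K$. The $I_i$ depend only on the design, so
\[
\E\ip\epsilon z=u\,\Prob(I_1=1)\,\E(\epsilon\chi(\epsilon)).
\]
By (\ref{KL}) again, $(\E\|z\|_n^2)^{1/2}\le C\sqrt d+u(\sd\chi(\epsilon)+2^{-d/2})$. Finally, (\ref{moreau}) gives $\E\ip\epsilon z\le R_n(0)^{1/2}(\E\|z\|_n^2)^{1/2}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lgen}}
Let $D$ be the supremum of $|\ip\epsilon{\ind_G}|$ over all convex sets $G$. Let $f$ be a convex function with values $\Pi\epsilon$. Clipping $f$ to $[-1,1]$ gives the function $1-\int_{-1}^1\ind\{f\le s\}\,ds$, and changes $f$ by $(|f|-1)^+\le f^2/4$. Hence
\[
\|f\|_n^2=\ip\epsilon f\le3D+\|f\|_n^2/4,
\]
and $R_n(0)\le4\,\E D$.

Let $t=C_0n^{-2/(d+4)}$, where $C_0\geq1$ is large enough that the number of facets in (\ref{NNR}) is at most $N=n^{(d-1)/(d+4)}$. We may assume that $t<1/2$, since $R_n(0)\le1$. Take the upper semicontinuous version of $\rho$, and put
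\[
s=2d+2\log(1/t),\qquad \Lambda=\{\rho\ge e^{-s}\max\rho\}.
\]
The set $\Lambda$ is a convex body, and $P(\Lambda^c)\le t$ by Lemma \ref{level}(i).

Fix a convex set $G$ such that $G\cap\Lambda$ contains a design point. Take the convex hull of these design points, enlarge it slightly and intersect it with $\Lambda$. This gives a convex body $G'\subset\Lambda$ that contains the same design points as $G\cap\Lambda$. By (\ref{NNR}), there are $x_0\in G'$ and a polytope $Q$ with at most $N$ facets such that
\[
Q'=x_0+(1-t)(Q-x_0)\subset G'\subset Q .
\]
As $x_0\in\Lambda$, log-concavity gives $\rho((1-t)x+tx_0)\ge e^{-st}\rho(x)$ for all $x$. So $P(Q')\ge(1-t)^de^{-st}P(Q)$, and $P(Q\setminus Q')\le(d+s)t$. With $P_n$ the empirical measure of the design,
\[
|\ip\epsilon{\ind_G}|\le P_n(\Lambda^c)+|\ip\epsilon{\ind_{Q'}}|+P_n(Q\setminus Q').
\]
It follows that
\[
D\le P_n(\Lambda^c)+(d+s)t+\sup_Q|\ip\epsilon{\ind_Q}|+2\sup_Q|P_n(Q)-P(Q)|,
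\]
where the suprema are over polytopes with at most $N$ facets. Such polytopes pick out at most $(n+1)^{(d+1)N}$ subsets of $n$ points. The maximal inequality for sub-Gaussian variables and symmetrization \citep[Chapters 2--4]{dl} yield
\[
\E D\le C\big(d+\log(1/t)\big)t+C\sqrt{dN\log(n+1)/n}.
\]
Since $\log(n+1)\le Cd\,n^{1/(d+4)}$, the second term is at most $Cd\,n^{-2/(d+4)}$. For the first, the inequality $x\le e^x$ gives
\[
\log(1/t)\le\frac{2\log n}{d+4}\le(d+5)\,n^{\frac2{d+4}-\frac2{d+5}} .
\]
Hence $\E D\le Cd\,n^{-2/(d+5)}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lprod}}
Constants in this proof may depend on $\kappa$. Take $\sigma=1$, and rescale the coordinates so that $\sup\rho_j=1$. Let $t=C_0n^{-2/(d+40)}$, with $C_0\geq 1$ to be chosen. Since $R_n(0)\le1$, we may assume that $\sqrt d\,t\le1/(2\kappa)$. In particular $t\le1/2$ and $n\ge2$.

Let $\xi$ be the centered version of $\epsilon\ind\{|\epsilon|\le1/t\}$. Then $|\xi|\le2/t$, $\E\xi^2\le1$ and $\E(\epsilon-\xi)^2\le\kappa t^2$. Moreover,
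\[
m_0:=\E\xi^+=\E\xi^-\ge\tfrac12(\kappa^{-1/2}-\sqrt\kappa\,t)\ge c .
\]
It suffices to prove that $\E\dist_n(\xi,\K^\circ)^2\le Cdt^2$. We will move the mass $\xi^+$ by a martingale step that nearly preserves $P$.

\emph{The step.} Given $X$, let $H_1,\dots,H_d$ be independent, with $H_j$ uniform on $(0,\rho_j(X^j))$. Let $l_j(h)$ be the length of the interval $\{\rho_j>h\}$. Then $H_j$ has density $l_j$ on $(0,1)$ and, given $H_j$, the coordinate $X^j$ is uniform on $\{\rho_j>H_j\}$. Its relative position $u_j\in(0,1)$ in this interval is thus uniform and independent of $H_j$. With independent $U_j$, uniform on $[-1,1]$, define
\[
X'^j=X^j+\sqrt t\;l_j(H_j)\,u_j(1-u_j)\,U_j .
\]
Given $(X,H)$, the vector $X'$ has mean $X$, and its standardized version has squared norm at most $3d$.

\emph{The law of $X'$.} The relative position of $X'^j$ is $u'=u+vu(1-u)$, where $u=u_j$ and $v=\sqrt t\,U_j$. For fixed $v$ this is an increasing bijection of $[0,1]$, and
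\[
(du'/du)^2=(1+v(1-2u))^2=1+2v(1-2u')+v^2 .
\]
So, given $v$ and $H_j$, the density of $u'$ is
\[
\big(1+2v(1-2u')+v^2\big)^{-1/2}=\sum_{k\ge0}(-v)^kL_k(1-2u'),
\]
where the $L_k$ are the Legendre polynomials, which are bounded by $1$ on $[-1,1]$. The odd terms vanish on averaging over $v$. The averaged density therefore differs from $1$ by at most $t/(1-t)\le2t$. Averaging over $H_j$ shows that $X'^j$ has a density $q_j$ with respect to $\rho_j$, with $|q_j-1|\le2t$. Thus $X'$ has the density $q=\prod_jq_j$ with respect to $P$, and
\begin{equation}\label{q}
q\le e^{2dt}\le e^d,\qquad \E(q(X)-1)^2\le(1+4t^2)^d-1\le Cdt^2 .
\end{equation}

\emph{The spread of the step.} Since $\rho_j(X'^j)>H_j$, the conditional density of $X'$ given $(X,H)$, with respect to $P$, is at most
\[
\Gamma=\prod_{j=1}^d\big(2\sqrt t\,u_j(1-u_j)\,l_j(H_j)\,H_j\big)^{-1}.
\]
We have $\E(u_j(1-u_j))^{-1/2}=\pi$. By Lemma \ref{level}(ii), $\E(l_j(H_j)H_j)^{-1/2}=\int_0^1(l_j(h)/h)^{1/2}dh\le C$. Hence $\E\Gamma^{1/2}\le(C^dt^{-d/2})^{1/2}$. By Markov's inequality there is $\Gamma_0\le C^dt^{-d/2-4}$ with
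\[
\Prob(\Gamma>\Gamma_0)\le e^{-d}t^2 .
\]
Let $\tilde q\le q$ be the density with respect to $P$ of the measure $\Prob(X'\in\cdot\,,\Gamma\le\Gamma_0)$. Then $\E(q-\tilde q)^2\le e^d\,\Prob(\Gamma>\Gamma_0)\le t^2$.

\emph{Transfer to the sample.} Apply Lemma \ref{dual} to $W=(X,H,\xi)$ with $A=\xi^+\ind\{\Gamma\le\Gamma_0\}$. Let $k(w,w')$ be the conditional density of $X'$ with respect to $P$, evaluated at $x'$, multiplied by $\xi'^-/m_0$. Since $\xi$ is independent of $(X,H)$, we get $B=\xi^-\tilde q(X)$. The hypotheses hold with
\[
M=C^d/t,\qquad\delta=C^dt^{-d/2-5}/n,
\]
provided that $\delta\le1$. As $n^{-1/2}=(t/C_0)^{d/4+10}$,
\[
M^5\sqrt\delta\le C^dC_0^{-d/4}t^{5/2}\le t^2
\]
when $C_0$ is large, and this also ensures $\delta\le1$. Thus $\E\dist_n(A-B,\K^\circ)^2\le Ct^2$. Finally,
\[
\xi-(A-B)=\xi^+\ind\{\Gamma>\Gamma_0\}+\xi^-(\tilde q(X)-1).
\]
By (\ref{q}) and the bounds above, this has second moment at most $Cdt^2$. \hfill$\square$

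\subsection{Proof of Lemma \ref{lworst}}
Constants may again depend on $\kappa$. Let $\psi(s)=\sqrt{1+s^2}$, and let $\psi_h$ be its piecewise linear interpolant on $h\mathbb Z$, where $0<h\le1$. Put
\[
f(x)=\frac L{\sqrt d}\sum_{j=1}^d\psi(x^j),\qquad\phi(x)=\frac L{\sqrt d}\sum_{j=1}^d\psi_h(x^j).
\]
Both functions belong to $\mathcal F_L$. Since $0\le\psi_h-\psi\le h^2/8$ and the coordinates are independent, $\Var(f-\phi)(X)\le L^2h^4/256$.

We first show that the fit is correlated with the errors. We have $\psi''\ge(2+|s|)^{-3}$ on $[s-1,s+1]$, so
\[
D_\psi(s,s')\ge\frac{\min\{(s'-s)^2,1\}}{2(2+|s|)^3}.
\]
Let $X'$ be an independent copy of $X$. The $\rho_j$ are uniformly bounded by (\ref{KL}) and have second moment one. Hence, for every $\theta>0$,
\[
\E e^{-\theta D_\psi(X^j,X'^j)}\le C\,\E(2+|X^j|)^{3/2}\theta^{-1/2}\le C\theta^{-1/2}.
\]
Let $u=c_0L\tau$ and $\theta=n^{2/d}/c_0$. For small $c_0$, Chernoff's bound gives
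\[
\Prob(D_f(X,X')<u)=\Prob\Big(\sum_jD_\psi(X^j,X'^j)<d/\theta\Big)\le(Ce\,\theta^{-1/2})^d\le\frac1{2n}.
\]
So the indicators of Lemma \ref{primal} satisfy $\Prob(I_i=1)\ge1/2$, and
\[
z_i=f(X_i)-\E(f-\phi)(X)+uI_i\ind\{\epsilon_i>0\}
\]
defines an element of $\K$. From $\|Y-\hat\phi_n\|_n\le\|Y-z\|_n$ we get
\[
2\,\E\ip\epsilon{\hat\phi_n-\phi}\ge2\,\E\ip\epsilon{z-\phi}-\E\|z-\phi\|_n^2\ge u\,\E\epsilon^+-2u^2-L^2h^4/128 .
\]
Take $c_0\le\E\epsilon^+/8$, and define $h$ by $L^2h^4=u\,\E\epsilon^+$. Since $\tau\le L\le1/\tau$, we have $h\le1$ and $u\le c_0$. Therefore
\begin{equation}\label{gain}
\E\ip\epsilon{\hat\phi_n-\phi}\ge cL\tau .
\end{equation}

We now bound the same quantity from above. The function $\phi$ is affine on each cube of the grid $h\mathbb Z^d$, so $\hat\phi_n-\phi$ is convex on each cube. Let $\Pi'$ be the projection on the cone of vectors that are convex on each cube separately. Then
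\begin{equation}\label{cells}
\E\ip\epsilon{\hat\phi_n-\phi}\le\big(\E\|\Pi'\epsilon\|_n^2\big)^{1/2}R_n(\phi)^{1/2}.
\end{equation}
Given the cube to which each observation belongs, the observations in a cube are i.i.d.\ and satisfy (A3). Put $\alpha=4/(d+40)$, and let $N_1$ be the number of design points in the cube containing $X_1$. Lemma \ref{lprod}, applied in each cube, gives $\E\|\Pi'\epsilon\|_n^2\le Cd\,\E N_1^{-\alpha}$.

The cube containing $X_1$ has probability $p=\prod_jp_j$, where $p_j$ is the $\rho_j$-mass of its $j$th side. Given $X_1$, the variable $N_1-1$ is binomial, and $\E(N_1^{-1}\mid X_1)\le1/(np)$. Jensen's inequality gives $\E N_1^{-\alpha}\le n^{-\alpha}\prod_j\E p_j^{-\alpha}$. Let $\pi_k$ be the $\rho_j$-masses of the grid intervals, and $s_k$ their distances from the origin. Then
\[
\E p_j^{-1/2}=\sum_k\pi_k^{1/2}\le\Big(\sum_k\pi_k(1+s_k^2)\Big)^{1/2}\Big(\sum_k\frac1{1+s_k^2}\Big)^{1/2}\le Ch^{-1/2}.
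\]
As $2\alpha\le1$ and $\alpha d\le4$, it follows that $\prod_j\E p_j^{-\alpha}\le(Ch^{-1/2})^{2\alpha d}\le Ch^{-4}$. By (\ref{range}),
\[
\E\|\Pi'\epsilon\|_n^2\le C\tau^2h^{-4}\le CL\tau .
\]
Combining this with (\ref{gain}) and (\ref{cells}) gives $R_n(\phi)\ge cL\tau$. \hfill$\square$

\subsection{Proof of Lemma \ref{lcone}}
Put $t=n^{-2/d}$ and $U_i=X_i/|X_i|$. By (A4),
\begin{equation}\label{t}
t\sim2\Delta b_d/a_d\to0,\qquad\log(1/t)=o(d).
\end{equation}
It suffices to consider $w$ with $g(Z)\le w\le g(Z+\Delta)$ for some $g\in\mathcal G$. Fix $\eta\in(0,1)$, and define $\theta\in(0,\pi/2)$ by $\sin\theta=(1-\eta)\sqrt t$. Call $i$ isolated if $\langle U_i,U_j\rangle\le\cos\theta$ for all $j\ne i$. A spherical cap of angular radius $\theta$ has normalized measure at most $\sin^{d-1}\theta$. So the probability that $i$ is not isolated is at most
\[
n\sin^{d-1}\theta=(1-\eta)^{d-1}t^{-1/2}\to0 .
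\]

Consider the convex functions
\[
f(x)=g\Big(\frac{|x|-a_d}{b_d}\Big),\qquad f_i(x)=g\Big(\frac{\langle x,U_i\rangle/\cos\theta-a_d}{b_d}\Big).
\]
We have $f_i(X_i)\ge f(X_i)$. If $i$ is isolated, then $f_i(X_j)\le f(X_j)$ for all $j\ne i$. For isolated $i$, let $z_i$ be $w(Z_i,\epsilon_i)$ clipped to $[f(X_i),f_i(X_i)]$. For the other $i$, let $z_i=f(X_i)$. The maximum of $f$ and of the functions $f_i-f_i(X_i)+z_i$, over isolated $i$, takes the values $z_i$. Hence $z\in\K$.

In $L^2$ we have $f(X_i)\to g(Z_i)$ and $f_i(X_i)\to g(Z_i+(1-\eta)^2\Delta)$, because $(a_d/b_d)(1/\cos\theta-1)\to(1-\eta)^2\Delta$. Therefore
\[
\limsup\E\|z-w\|_n^2\le(2\eta\Delta\operatorname{Lip}g)^2 .
\]
Let $\eta\downarrow0$. \hfill$\square$

\subsection{Proof of Lemma \ref{lpolar}}
Let $\mathcal P$ be the set of $r\in\mathcal H$ for which $\E\dist_n(r,\K^\circ)^2\to0$. This is a closed convex cone. By the bipolar theorem, it is enough to show that $\mathcal P^\circ\subset\C_\Delta$.

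Call a function of $(Z,\epsilon)$ a \emph{weight} if it is bounded and nonnegative, has mean one, and vanishes unless $Z$ lies in some compact subset of $(-\infty,\beta)$. We first prove that, for weights $A$ and $B$,
\begin{equation}\label{pair}
\text{if $A=0$ on $\{Z>z_A\}$ and $\E(BZ)>z_A+\Delta$, then }A-B\in\mathcal P .
\end{equation}
In the proof of (\ref{pair}), constants may depend on $A$, $B$ and $\Delta$, and $d$ is large.

Choose $\eta\in(0,1)$ with $\E(BZ)-z_A>(1+2\eta)\Delta$. Put
\[
\bar a=\E(B|X|)=a_d+b_d\big(\E(BZ)+o(1)\big).
\]
For a marked point with location $x$ and $A>0$, let $\gamma=|x|/\bar a$. By (\ref{t}), uniformly over such points,
\[
(1+\eta)t/2\le1-\gamma\le Ct .
\]
Define a step from this point as follows. Draw $(|X'|,\epsilon')$ from the law of $(|X|,\epsilon)$ weighted by $B$. Independently, draw $s$ uniformly from $[\gamma-\eta t/8,\gamma+\eta t/8]$. Then draw the direction $U'$ of $X'$ uniformly among the unit vectors with $\langle U',x/|x|\rangle=s$. We check the hypotheses of Lemma \ref{dual}.

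The mean of $X'$ is $\bar a\gamma x/|x|=x$. Its variance in the direction of $x$ is at least $\bar a^2\Var s\ge c\bar a^2t^2$. Since $1-s^2\ge(1+\eta/2)t$, its variance in each orthogonal direction is at least $\bar a^2t/d$. By symmetry these directions are eigenvectors of the covariance matrix. Also $|X'-x|\le3\bar a$. So (b) holds with $M=C\sqrt d/t=e^{o(d)}$.

For a uniform direction, the inner product with a fixed unit vector has density at least $\frac12(1-s^2)^{(d-3)/2}$. Hence the density $k$ of the step satisfies
\[
k\le\|B\|_\infty\,\frac8{\eta t}\,\big((1+\eta/2)t\big)^{-(d-3)/2}\le Cn(1+\eta/2)^{-d/2},
\]
where we used $t^{-d/2}=n$. So (a) holds with $\delta=C(1+\eta/2)^{-d/2}$.

The direction of the starting point is uniform and independent of its norm and error. By rotation invariance, and because $\E A=1$, we have $\int A(w)k(w,\cdot)\,\mu(dw)=B$. Since $M^5\sqrt\delta\to0$, Lemma \ref{dual} proves (\ref{pair}).

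Now let $w\in\mathcal P^\circ$. For $z<\beta$ define
\[
g(z)=\inf\{\E(Bw):\ B\text{ is a weight and }\E(BZ)\ge z\}.
\]
The set of such $B$ is nonempty. The function $g$ is nondecreasing, and it is convex because mixtures of weights are weights. By (\ref{pair}),
\begin{equation}\label{Aw}
\E(Aw)\le g(z)\quad\text{if $A$ is a weight that vanishes on $\{Z>z_A\}$ and $z_A+\Delta<z<\beta$.}
\end{equation}
Such an $A$ exists for every $z$, as the support of $Z$ is unbounded below. So $g$ is finite, and hence continuous, on $(-\infty,\beta)$.

Every event of positive probability contains a subevent whose normalized indicator is a weight. The definition of $g$ therefore shows that $\{Z\ge z,\ w<g(z)\}$ is a null event for each $z<\beta$. Likewise, (\ref{Aw}) shows that $\{Z\le z_A,\ w>g(z)\}$ is null whenever $z_A+\Delta<z<\beta$. Letting $z$ and $z_A$ range over the rationals gives, almost surely,
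\[
g(Z)\le w,\qquad\text{and}\qquad w\le g(Z+\Delta)\ \text{ on }\{Z+\Delta<\beta\}.
\]
Let $g_m$ be the supremum of the affine functions with slope in $[0,m]$ that lie below $g$ on $(-\infty,\beta)$. For large $m$ we have $g_m\in\mathcal G$. Moreover, $g_m\uparrow g$ on $(-\infty,\beta)$ and $g_m\uparrow\infty$ on $(\beta,\infty)$. The variable $w_m=\min\{w,g_m(Z+\Delta)\}$ lies between $g_m(Z)$ and $g_m(Z+\Delta)$, so it belongs to $\C_\Delta$. Since $Z$ has no atoms, $w_m\uparrow w$ almost surely, and hence in $\mathcal H$. Thus $w\in\C_\Delta$. \hfill$\square$

\appendix
\section{Appendix}
\subsection{Results from convex geometry}
The slicing and thin-shell theorems \citep{kl1,kl2} state that an isotropic random vector in $\R^d$ with log-concave density $\rho$ satisfies
\begin{equation}\label{KL}
\sup\rho\le C^d,\qquad\E(|X|^2-d)^2\le Cd .
\end{equation}
If its coordinates are also independent, the one-dimensional Poincar\'e inequality of \citet{bob} and tensorization give
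\begin{equation}\label{poincare}
\Var\phi(X)\le CL^2\qquad\text{for every $L$-Lipschitz }\phi .
\end{equation}

\citet{nnr} proved that, for every convex body $K\subset\R^d$ with centroid at the origin and every $t\in(0,1/2)$, there is a polytope between $(1-t)K$ and $K$ with at most $C^dt^{-(d-1)/2}$ vertices. Given a convex body $G$, let $x_0$ be its Santal\'o point. This is an interior point of $G$ such that the polar body of $G-x_0$ has its centroid at the origin. Apply the theorem to that polar body and take polars again. We obtain a polytope $Q$ such that
\begin{equation}\label{NNR}
x_0+(1-t)(Q-x_0)\subset G\subset Q,\qquad Q\text{ has at most }C^dt^{-(d-1)/2}\text{ facets}.
\end{equation}

\subsection{Level sets of log-concave densities}
\begin{lemma}\label{level}
Let $\rho$ be an upper semicontinuous log-concave density on $\R^d$, with law $P$ and mode $x_0$.
\begin{enumerate}[(i)]
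\item $P(\rho<e^{-s}\rho(x_0))\le2^de^{-s/2}$ for all $s>0$.
\item If $d=1$ and $\rho(x_0)=1$, then $\{\rho>h\}$ has length at most $e\max\{1,\log(1/h)\}$ for $0<h<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the set in question,
\[
\rho(x)\le e^{-s/2}\sqrt{\rho(x)\rho(x_0)}\le e^{-s/2}\rho((x+x_0)/2).
\]
Integrate over $x$.

(ii) For $h\ge1/e$ the length is at most $1/h\le e$. For $h<1/e$, shrinking $\{\rho>h\}$ towards $x_0$ by the factor $1/\log(1/h)$ maps it into $\{\rho>1/e\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bizeul and Klartag(2025)]{bk} Bizeul, P. and Klartag, B. (2025). Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355.

\bibitem[Bobkov(1999)]{bob} Bobkov, S.~G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27:1903--1921.

\bibitem[Cheng and Zhang(2026)]{cz} Cheng, Z. and Zhang, Z. (2026). On the risk of convex least squares at a fixed strongly convex function. arXiv:2612.45956.

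\bibitem[Dembo et~al.(2001)]{dksh} Dembo, A., Kagan, A., and Shepp, L.~A. (2001). Remarks on the maximum correlation coefficient. \emph{Bernoulli}, 7:343--350.

\bibitem[Devroye and Lugosi(2001)]{dl} Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer, New York.

\bibitem[Diakonikolas et~al.(2017)]{dks} Diakonikolas, I., Kane, D.~M., and Stewart, A. (2017). Learning multivariate log-concave distributions. In \emph{Proceedings of the Conference on Learning Theory}.

\bibitem[Dyer et~al.(1992)]{dfm} Dyer, M.~E., F\"uredi, Z., and McDiarmid, C. (1992). Volumes spanned by random points in the hypercube. \emph{Random Structures Algorithms}, 3:91--106.

\bibitem[Groeneboom et~al.(2001)]{gjw} Groeneboom, P., Jongbloed, G., and Wellner, J.~A. (2001). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.}, 29:1653--1698.

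\bibitem[Han and Wellner(2016)]{hw} Han, Q. and Wellner, J.~A. (2016). Multivariate convex regression: global risk bounds and adaptation. arXiv:1601.06844.

\bibitem[Hanson and Pledger(1976)]{hp} Hanson, D.~L. and Pledger, G. (1976). Consistency in concave regression. \emph{Ann. Statist.}, 4:1038--1050.

\bibitem[Hildreth(1954)]{hil} Hildreth, C. (1954). Point estimates of ordinates of concave functions. \emph{J. Amer. Statist. Assoc.}, 49:598--619.

\bibitem[Klartag and Lehec(2025a)]{kl1} Klartag, B. and Lehec, J. (2025a). Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.}, 35.

\bibitem[Klartag and Lehec(2025b)]{kl2} Klartag, B. and Lehec, J. (2025b). Thin-shell bounds via parallel coupling. arXiv:2507.15495.

\bibitem[Kuosmanen(2008)]{kuo} Kuosmanen, T. (2008). Representation theorem for convex nonparametric least squares. \emph{Econom. J.}, 11:308--325.

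\bibitem[Kur et~al.(2019)]{kdr} Kur, G., Dagan, Y., and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

\bibitem[Kur et~al.(2024)]{kggs} Kur, G., Gao, F., Guntuboyina, A., and Sen, B. (2024). Convex regression in multidimensions: suboptimality of least squares estimators. \emph{Ann. Statist.}, 52:2791--2815.

\bibitem[Lim and Glynn(2012)]{lg} Lim, E. and Glynn, P.~W. (2012). Consistency of multidimensional convex regression. \emph{Oper. Res.}, 60:196--208.

\bibitem[Nasz\'odi et~al.(2020)]{nnr} Nasz\'odi, M., Nazarov, F., and Ryabogin, D. (2020). Fine approximation of convex bodies by polytopes. \emph{Amer. J. Math.}, 142:809--820.

\bibitem[Pivovarov(2007)]{piv} Pivovarov, P. (2007). Volume thresholds for Gaussian and spherical random polytopes and their duals. \emph{Studia Math.}, 183:15--34.

\bibitem[Seijo and Sen(2011)]{ss} Seijo, E. and Sen, B. (2011). Nonparametric least squares estimation of a multivariate convex regression function. \emph{Ann. Statist.}, 39:1633--1657.

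\bibitem[Strassen(1965)]{str} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439.

\bibitem[Wang(2026)]{wang} Wang, X. (2026). Risk and bias of least squares in convex and Lipschitz regression. arXiv:2612.35456.

\bibitem[Wyner(1975)]{wyn} Wyner, A.~D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory}, 21:163--179.
\end{thebibliography}
\end{document}
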